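\documentclass[letterpaper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newenvironment{algorithmblock}[1]
  {\par\smallskip\noindent\textbf{#1.}\ }
  {\par\smallskip}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\PJR}{\mathrm{PJR{+}}}
\newcommand{\EJR}{\mathrm{EJR{+}}}
\newcommand{\full}{\mathrm{full}}
\newcommand{\cand}{\mathrm{cand}}

\title{Learning Proportional Committees:\\
Short Proofs and a Quadratic Lower Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
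A learner proposes committees of size $k$ for a hidden approval profile, and
an adversarial oracle answers each unacceptable proposal with a violation of
proportionality. Connor (2026) showed that the number of rejections can be
bounded in terms of $k$ alone. It is exactly $k$ for the axiom PJR+. For EJR+
it is $O(k^2\log k)$ if the learner sees the whole violation or may randomize,
and deterministic learners need $\Omega(k^{3/2})$.

We give short, self-contained proofs of these results. The PJR+ upper bound is
a budget count. All the EJR+ upper bounds come from one process that makes a
single swap per rejection. All the lower bounds come from one covering game on
sets of voters. A two-move strategy in this game forces $k^2/40-O(k)$
rejections for EJR+, even from randomized learners who see the whole violation.
This proves a conjecture of Connor and determines three of the four EJR+
rejection complexities up to a factor $O(\log k)$.
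\end{abstract}

\section{Introduction}

A proportional committee is normally computed from the complete approval
ballots. \citet{Connor2026} showed that one can also be found from objections
alone. In his model a learner proposes a committee of size $k$. If the proposal
is not proportional, an oracle points to an unelected candidate supported by a
large and underrepresented group. Under \emph{full-witness feedback} the
learner also sees the group and the number of seats it claims. Under
\emph{candidate-only feedback} it sees just the candidate. The cost of a
learner is the number of its proposals that are rejected.

Connor's main result is a table of bounds on this cost for the axioms PJR+ and
EJR+, none of which depends on the number of voters or candidates. His upper
bounds use a packing lemma, local search on a partially revealed profile, and a
drift lemma for proposal trees. His lower bounds use four separate adversary
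arguments and a theory of admissible level sequences. This leads us to ask:

\begin{center}
\emph{How much of this machinery do the bounds need?}
\end{center}

They need little of it. On both sides it helps to set the profile aside and
keep track only of the groups that have objected.

\subsection{Our results}

Let $Q_\rho^{\mathsf X}(k)$ and $\widetilde Q_\rho^{\mathsf X}(k)$ be the best
achievable numbers of rejections for deterministic and randomized learners,
where $\mathsf X$ is the axiom and $\rho\in\{\full,\cand\}$ is the feedback.
We prove every entry of Connor's table and strengthen its EJR+ lower bounds;
see Table~\ref{tab:results}.

We begin with PJR+. Each objecting group can pay one unit for its candidate out
of a total budget of $k$, and this replaces the packing lemma.

For EJR+, we label each committee member with the group that asked for it and
evaluate the harmonic potential on these labels. The learner inserts the
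returned candidate and deletes one member. Deleting the cheapest member, a
random member, or each member in turn gives the three upper bounds. No revealed
profile, inner local search, or drift lemma is needed.

The main simplification is in the lower bounds. One lemma reduces all of them,
deterministic and randomized, to a game that involves no candidates and no
randomness. Repeating a single move in this game gives the bound $k$. Using two
kinds of move gives
$$
\widetilde Q_{\full}^{\EJR}(k)\ \ge\ \frac{k^2}{40}-O(k).
$$
This implies Connor's deterministic $\Omega(k^{3/2})$ bound, including the
refined asymptotic constant of his appendix. It also proves his conjecture that
$\widetilde Q_{\full}^{\EJR}(k)=\omega(k)$.

\begin{table}[t]
\centering
\footnotesize
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{@{}lllll@{}}
\toprule
\textbf{Axiom} & \textbf{Complexity} & \textbf{Earlier lower bound}
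& \textbf{Lower bound here} & \textbf{Upper bound (reproved)}\\
\midrule
PJR+ & $Q_\rho^{\PJR}(k)$, $\widetilde Q_\rho^{\PJR}(k)$ & $k$
& $k$ (Thm.~\ref{thm:linear}) & $k$ (Thm.~\ref{thm:pjr})\\
\midrule
EJR+ & $Q_{\full}^{\EJR}(k)$ & $\Omega(k^{3/2})$
& $\Omega(k^2)$ (Thm.~\ref{thm:quadratic})
& $k^2H_k$ (Thm.~\ref{thm:ejr}(a))\\
& $\widetilde Q_\rho^{\EJR}(k)$ & $k$
& $\Omega(k^2)$ (Thm.~\ref{thm:quadratic})
& $k^2H_k$ (Thm.~\ref{thm:ejr}(b))\\
& $Q_{\cand}^{\EJR}(k)$ & $\Omega(k^{3/2})$
& $\Omega(k^2)$ (Thm.~\ref{thm:quadratic})
& $2^{O(k^2(\log k)^2)}$ (Thm.~\ref{thm:ejr}(c))\\
\bottomrule
\end{tabular}
\caption{The bounds of \citet{Connor2026} and of this paper. Here
$H_k=O(\log k)$ is the $k$th harmonic number.}
\label{tab:results}
\end{table}

\subsection{Related work}

The model, an instance of trial-and-error computation
\citep{BeiChenZhang2013}, is due to \citet{Connor2026}. So are the retention,
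random-deletion, and branching learners. Our reduction combines two of his
devices: hiding an approved candidate in a large block of unapproved ones, and
preparing candidates in advance for every course the interaction may take. What
we add is to hide one candidate for every round and every group of voters. To
our knowledge, the quadratic construction is new.

The axioms PJR+ and EJR+ were formulated by \citet{BrillPeters2023}. Our budget
count is the standard priceability argument \citep{PetersSkowron2020}, applied
to the sequence of objections.

The swap inequality for proportional approval voting (PAV) goes back to
\citet{AzizEtAl2017,AzizEtAl2018}. The computation in Lemma~\ref{lem:swap},
which adds up marginal contributions among $k+1$ candidates, appears in this
form in \citet[Proposition~2]{Casey2026}. Our contribution there is only to run
it on the witness groups, so that one process serves all three learners.
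\citet{KraiczyElkind2024} prove a lower bound for PAV local search with
arbitrarily small improvements, whereas our lower bounds apply to every
learner. No result from these papers is assumed below.

\section{The Model}

\subsection{Proportionality axioms}

Write $[r]=\{1,\ldots,r\}$ and $H_r=\sum_{j=1}^r1/j$, with $H_0=0$. There is a
set $N$ of $n$ voters and a set $C$ of $m\ge k$ candidates. Voter $i$ approves
the set $A_i\subseteq C$. A \emph{committee} is a set $W$ of $k$ candidates. We
use $+$ and $-$ for adding and removing one element.

\begin{definition}[Violations]
Let $\ell\in[k]$, let $c\notin W$, and let $S$ be a group of at least
$\ell n/k$ voters who all approve $c$. The triple $(\ell,c,S)$ is
\begin{itemize}
\item a \emph{PJR+ violation} of $W$ if fewer than $\ell$ members of $W$ are
approved by some voter of $S$;
\item an \emph{EJR+ violation} of $W$ if each voter of $S$ approves fewer than
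$\ell$ members of $W$.
\end{itemize}
We call $\ell$ the \emph{level} and $S$ the \emph{witness group}.
\end{definition}

\subsection{Feedback and rejection complexity}

Fix an axiom $\mathsf X\in\{\PJR,\EJR\}$. The learner knows $N$, $C$, and $k$.
The profile $(A_i)_{i\in N}$ is hidden and does not change. In each round the
learner proposes a committee. A \emph{truthful oracle} accepts it if it has no
$\mathsf X$-violation, and otherwise picks a violation $(\ell,c,S)$. This
choice may depend on the history and the current proposal, but not on the
learner's future random choices. The learner is shown $(\ell,c,S)$ if
$\rho=\full$, and only $c$ if $\rho=\cand$. Let $\tau$ count the rejections
before the first acceptance.

\begin{definition}[Rejection complexity]
Set
$$
\widetilde Q_\rho^{\mathsf X}(k)
=\sup_{n,m}\ \inf_{\text{learner}}\ \sup_{\text{profile}}\
\sup_{\text{truthful oracle}}\E[\tau],
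$$
where the infimum is over randomized learners. Restricting it to deterministic
learners defines $Q_\rho^{\mathsf X}(k)$.
\end{definition}

A learner is free to ignore its coins or part of its feedback. Hence, for both
values of $\rho$,
\begin{equation}
\widetilde Q_{\full}^{\mathsf X}(k)
\le\widetilde Q_\rho^{\mathsf X}(k)
\le Q_\rho^{\mathsf X}(k)
\le Q_{\cand}^{\mathsf X}(k).
\label{eq:monotone}
\end{equation}
When we analyze a candidate-only learner, we attach to each response $c$ the
first violation $(\ell,c,S)$ in some fixed order. The learner does not see it.

\section{Budgeted Retention}

For PJR+ the learner never has to give up a candidate.

\begin{algorithmblock}{Retention}
In each round, propose a committee that contains all candidates returned so
far.
\end{algorithmblock}

\begin{theorem}
\label{thm:pjr}
Under candidate-only PJR+ feedback, Retention is rejected at most $k$ times. In
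particular, the returned candidates always fit in a committee.
\end{theorem}

\begin{proof}
Give each voter $k/n$ units of money. When $W$ is rejected with violation
$(\ell,c,S)$, let the voters of $S$ pay a total of one unit for $c$. They can
afford it. Together they started with at least $\ell$ units, and they have paid
only for candidates that they approve and that lie in $W$. There are at most
$\ell-1$ of these, each bought once for one unit. So every rejection uses one
of the $k$ units available.
\end{proof}

\section{One-Swap Potential Progress}

For EJR+ the learner must sometimes delete a member. We analyze one process and
leave the choice of deletion open.

\begin{algorithmblock}{Labelled Swaps}
Start from any committee $W$, and give each $d\in W$ the label
$S_d=\varnothing$. When $W$ is rejected with violation $(\ell,c,S)$, give $c$
the label $S_c=S$, choose some $d\in W$, and propose $W-d+c$.
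\end{algorithmblock}

For a set $U$ of labelled candidates, let $u_i(U)$ be the number of $d\in U$
with $i\in S_d$, and put
$$
\Phi(U)=\sum_{i\in N}H_{u_i(U)}.
$$
Every voter in $S_d$ approves $d$, so $u_i(U)\le|A_i\cap U|$. The potential
$\Phi(W)$ starts at $0$ and never exceeds $nH_k$.

\begin{lemma}
\label{lem:swap}
At every EJR+ rejection, the average of $\Phi(W-d+c)-\Phi(W)$ over $d\in W$ is
at least $n/k^2$.
\end{lemma}

\begin{proof}
Let $U=W+c$, and define the \emph{price} of $d\in U$ by
$$
p_d=\Phi(U)-\Phi(U-d)=\sum_{i\in S_d}\frac1{u_i(U)}.
$$
Each voter contributes a total of $0$ or $1$ to the prices, so they sum to at
most $n$. Each $i\in S$ has $u_i(U)\le\ell$, so $p_c\ge|S|/\ell\ge n/k$. The
swap changes the potential by $p_c-p_d$, and the average of this over $d\in W$
is at least $p_c-(n-p_c)/k\ge n/k^2$.
\end{proof}

\begin{theorem}
\label{thm:ejr}
The following hold for EJR+ and every $k\ge1$.
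\begin{enumerate}
\item[(a)] With full witnesses, deleting a cheapest member of $W$ gives a
deterministic polynomial-time learner with at most $k^2H_k$ rejections.
\item[(b)] With candidate-only feedback, deleting a uniformly random member of
$W$ gives at most $k^2H_k$ rejections in expectation.
\item[(c)] With candidate-only feedback, trying all deletions gives a
deterministic learner with at most $(k+1)^{k^2H_k}=2^{O(k^2(\log k)^2)}$
rejections.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) The learner sees the labels, so it can compute the prices with $O(nk)$
arithmetic operations per round. By Lemma~\ref{lem:swap}, each rejection raises
$\Phi$ by at least $n/k^2$. Since $0\le\Phi\le nH_k$, this happens at most
$k^2H_k$ times.

(b) Freeze $\Phi$ upon acceptance. The deletion is drawn after the oracle has
answered, so round $t$ raises $\E[\Phi]$ by at least
$(n/k^2)\Prb[\tau\ge t]$. Hence
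$\E[\tau]=\sum_{t\ge1}\Prb[\tau\ge t]\le k^2H_k$.

(c) Give each rejected committee its $k$ children $W-d+c$, and query this tree
in breadth-first order. Every branch is a run of Labelled Swaps, and one branch
always deletes a cheapest member. By (a), some node of depth at most
$D=\lfloor k^2H_k\rfloor$ is accepted. There are at most
$\sum_{j=0}^Dk^j\le(k+1)^D$ nodes of such depth.
\end{proof}

\section{Lower Bounds from a Covering Game}

An oracle that always returns a new candidate is in effect just naming groups
of voters. The following game records this.

\begin{definition}[Covering game]
Fix $N$ and $k$. In round $t$, the \emph{selector} picks a set
$I_t\subseteq[t-1]$ of at most $k$ earlier rounds. The groups $S_s$ with
$s\in I_t$, counted with multiplicity, are \emph{selected}. A voter is
\emph{covered} once for each selected group containing her. The
\emph{objector} must then name a level $\ell_t\in[k]$ and a group $S_t$ of at
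least $\ell_tn/k$ voters, each covered fewer than $\ell_t$ times. The answer is
\emph{strong} if $S_t$ meets fewer than $\ell_t$ selected groups.
\end{definition}

\subsection{From the Game to a Fixed Profile}

The objector adapts to the selector, but the profile has to be fixed in
advance. We therefore prepare a candidate for every answer the objector could
give, and hide them all.

\begin{lemma}
\label{lem:game}
If, for some $N$, the objector has a strategy that lasts $T$ rounds against
every selector, then $\widetilde Q_{\full}^{\EJR}(k)\ge T$. If the strategy
gives only strong answers, then also $\widetilde Q_{\full}^{\PJR}(k)\ge T$.
\end{lemma}

\begin{proof}
Fix $B>k$. Let $C$ consist of one block of $B$ candidates for each pair $(t,S)$
with $t\in[T]$ and $S\subseteq N$. In each block, independently, \emph{plant} a
uniformly random candidate $x(t,S)$ and let exactly the voters of $S$ approve
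it. Nobody approves the other candidates.

In round $t\le T$, having returned $c_1,\ldots,c_{t-1}$ and received the
proposal $W_t$, the oracle gives $I_t=\{s<t:c_s\in W_t\}$ to the objector. It
returns $(\ell_t,c_t,S_t)$ with $c_t=x(t,S_t)$. Call $W_t$ \emph{lucky} if it
contains a planted candidate other than $c_1,\ldots,c_{t-1}$. If $W_t$ is not
lucky, then $c_t\notin W_t$, and the only members of $W_t$ that anyone approves
are the $c_s$ with $s\in I_t$. So the response is an EJR+ violation, and a
PJR+ violation if the answer is strong. From the first lucky proposal on, and
on all histories not described here, the oracle answers in any truthful way.

Fix a randomized learner. To bound its luck, consider the run in which the rule
above is followed for all $T$ rounds, lucky or not. This run agrees with the
real one up to and including the first lucky proposal. Its history up to $W_t$
depends on the planting only through the blocks of $c_1,\ldots,c_{t-1}$. Given
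that history, every other candidate is planted with probability at most $1/B$.
Thus $W_t$ is lucky with probability at most $k/B$.

It follows that the first $T$ proposals are all rejected with probability at
least $1-kT/B$. Some fixed planting therefore gives
$\E[\tau]\ge T(1-kT/B)$. Let $B\to\infty$.
\end{proof}

\subsection{A Linear Lower Bound}

\begin{theorem}
\label{thm:linear}
For both axioms and every $k\ge1$, we have
$\widetilde Q_{\full}^{\mathsf X}(k)\ge k$.
\end{theorem}

\begin{proof}
Fewer than $k$ groups are selected in each of the first $k$ rounds, so level
$k$ with the group $N$ is a strong answer. Apply Lemma~\ref{lem:game}.
\end{proof}

With Theorem~\ref{thm:pjr} and \eqref{eq:monotone}, this shows that all four
PJR+ complexities equal $k$.

\subsection{A Quadratic Lower Bound}

We place the voters in a grid. Level-one objections force the selector to cover
the low rows with vertical strips, while level-two objections tie up the other
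seats in the high rows. In each phase ten more rows become high. The old strips
are then too narrow, and about half of them must be replaced by new ones.

\begin{theorem}
\label{thm:quadratic}
Let $h=\lfloor k/10\rfloor$. Then
$$
\widetilde Q_{\full}^{\EJR}(k)\ \ge\ \frac52h(h+1)\ =\ \frac{k^2}{40}-O(k).
$$
By \eqref{eq:monotone}, the same bound holds for all four EJR+ complexities.
\end{theorem}

\begin{proof}
Let $M=k!$, and arrange $n=kM$ voters in $k$ rows and $M$ columns, so that
$n/k=M$. The objector plays phases $q=10h,10(h-1),\ldots,10$ in this order.
Phase $q$ lasts $q/2$ rounds, which makes $\frac52h(h+1)$ rounds in all. During
phase $q$, the first $q$ rows are \emph{low} and the rest are \emph{high}. The
objector uses two kinds of answer:
\begin{itemize}
\item a \emph{strip}, at level $1$: the $M$ low voters of some $M/q$ columns,
none of them covered;
\item a \emph{patch}, at level $2$: any $2M$ high voters, each covered at most
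once.
\end{itemize}
By Lemma~\ref{lem:game}, it suffices to show that one of these is always
available.

Consider a round of phase $q$. Since $q$ only decreases, an earlier patch
contains no voter who is now low, and an earlier strip contains all currently
low voters of its columns. So a strip is available exactly when the selected
strips touch at most $M-M/q$ columns. Let $a$ be the number of selected strips.

\emph{Case 1: $a\le q+4$.} At most $q/2-1$ selected strips come from the
current phase. These have $M/q$ columns each, and older strips have at most
$M/(q+10)$. The number of columns touched is therefore at most
$$
\Bigl(\frac q2-1\Bigr)\frac Mq+\Bigl(\frac q2+5\Bigr)\frac M{q+10}
=M-\frac Mq,
$$
so a strip is available.

\emph{Case 2: $a\ge q+5$.} The sizes of the selected groups add up to at most
$$
aM+2(k-a)M\le(2k-q-5)M.
$$
Suppose no strip is available. Then more than $(q-1)M$ low voters are covered,
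which leaves less than $2(k-q-2)M$ of this total for the high rows. Hence fewer
than $(k-q-2)M$ of the $(k-q)M$ high voters are covered twice or more, and a
patch is available.
\end{proof}

\begin{remark}[Connor's explicit bounds]
For small $k$, the explicit bound $B_k=\sum_\ell\max\{0,k-\ell(\ell-1)\}$ of
\citet{Connor2026} exceeds that of Theorem~\ref{thm:quadratic}. His count is
also a strategy in the game. Take $n=k$, and for $\ell=1,2,\ldots$ spend
$k-\ell(\ell-1)$ rounds naming groups of $\ell$ voters, as long as this number
is positive. At level $\ell$ the selected groups have total size less than
$k(\ell-1)+k-\ell(\ell-1)=\ell(k-\ell+1)$, so at least $\ell$ voters are
covered fewer than $\ell$ times. Lemma~\ref{lem:game} thus gives his bound, now
for randomized learners as well.

His bound for single-path learners follows too. Suppose a learner starts from a
given committee $W_0$ and inserts only returned candidates. If the planting in
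Lemma~\ref{lem:game} avoids $W_0$, this learner is never lucky. So one fixed
profile and oracle force $\max\{B_k,\frac52h(h+1)\}$ rejections from every such
learner, with certainty.
\end{remark}

\section{Discussion}

With full witnesses or with randomization, the rejection complexity of EJR+
lies between $k^2/40-O(k)$ and $k^2H_k$. Our lower bound uses only levels one
and two, and among such constructions it is optimal up to a constant factor.
Indeed, as long as the oracle uses only these levels, Labelled Swaps keeps
every $u_i(W)$ at most $2$. Then $\Phi\le3n/2$, and cheapest deletion is
rejected at most $3k^2/2$ times.

Three questions remain. We do not know whether higher levels can force the
extra factor $\log k$. Our grid uses many voters, and we do not know whether a
quadratic bound holds when $n=k$. Finally, Connor's question of whether a
deterministic candidate-only learner can succeed after polynomially many
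rejections is still open.

\section*{Disclosure of AI Use}
The proofs and the text of this paper were produced by an AI system.

\begin{thebibliography}{9}

\bibitem[Aziz et~al.(2017)]{AzizEtAl2017}
H.~Aziz, M.~Brill, V.~Conitzer, E.~Elkind, R.~Freeman, and T.~Walsh.
Justified representation in approval-based committee voting.
\emph{Social Choice and Welfare}, 48(2):461--485, 2017.

\bibitem[Aziz et~al.(2018)]{AzizEtAl2018}
H.~Aziz, E.~Elkind, S.~Huang, M.~Lackner, L.~S\'anchez-Fern\'andez, and
P.~Skowron.
On the complexity of extended and proportional justified representation.
In \emph{Proceedings of AAAI}, 2018.

\bibitem[Bei et~al.(2013)]{BeiChenZhang2013}
X.~Bei, N.~Chen, and S.~Zhang.
On the complexity of trial and error.
In \emph{Proceedings of STOC}, 2013.

\bibitem[Brill and Peters(2023)]{BrillPeters2023}
M.~Brill and J.~Peters.
Robust and verifiable proportionality axioms for multiwinner voting.
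In \emph{Proceedings of EC}, 2023. arXiv:2302.01989.

\bibitem[Casey(2026)]{Casey2026}
M.~M. Casey.
Two paths to Core+.
arXiv:2612.06283, 2026.

\bibitem[Connor(2026)]{Connor2026}
F.~Connor.
Learning proportional committees from violation feedback.
arXiv:2608.30111, 2026.

\bibitem[Kraiczy and Elkind(2024)]{KraiczyElkind2024}
S.~Kraiczy and E.~Elkind.
A lower bound for local search proportional approval voting.
arXiv:2408.02300, 2024.

\bibitem[Peters and Skowron(2020)]{PetersSkowron2020}
D.~Peters and P.~Skowron.
Proportionality and the limits of welfarism.
In \emph{Proceedings of EC}, 2020.

\end{thebibliography}

\end{document}
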